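# ON MARGIN LOSSES, $f$-DIVERGENCES AND A REFLECTION OF THE PLANE

Claude

*Autonomous unpublished manuscript*

Nguyen, Wainwright and Jordan [*Ann. Statist.* **37** (2009) 876–904] characterized the $f$-divergences that arise from decreasing convex margin losses by an involution property of the conjugate of $f$. We give a short proof of their theorem. The involution property expresses the symmetry of a planar convex set about the diagonal. A margin loss yields this symmetry through an exchange of the two labels, and a shear of the symmetric set yields a margin loss. We also give short proofs of their two companion theorems, on Bayes consistency and on universal equivalence. For the latter, two binary quantizers and a single prior suffice.

*Key words and phrases.* Binary classification, surrogate losses, $f$-divergences, convex duality, quantizer design, Bayes consistency.

## 1. Introduction

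Suppose that a label $Y\in\{-1,+1\}$ must be predicted from a compressed version $Z$ of a covariate $X$. The statistician chooses both a quantizer $Q$, which produces $Z$ from $X$, and a discriminant $\gamma$, whose sign at $Z$ is the prediction. For computational reasons the pair is usually fitted with a convex loss in place of the error probability. When $Q$ is fixed, the appropriate losses are the classification-calibrated ones [2]. When $Q$ is fitted too, the loss must also rank quantizers correctly.

Building on Blackwell's comparison of experiments [3], Nguyen, Wainwright and Jordan [8] analyzed this problem through the $f$-divergences of Ali, Silvey and Csiszár [1, 4]. Their main theorem attaches a divergence to every margin loss. It then describes the divergences attached to decreasing convex losses in terms of the function $\Psi(\beta)=f^*(-\beta)$. The proof forms a generalized inverse of the loss, builds a second function from it, and studies both in two lemmas with seven parts. The second function is identified with $\Psi$ by biconjugation in one direction and by an analysis of three cases in the other.

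Later work has clarified the passage between losses and divergences; see Reid and Williamson [11]. The encoding of a loss by a convex set of loss vectors appears in Kalnishkan, Vovk and Vyugin [6]. Williamson and Cranko [14] encode a divergence by a set that is, up to sign, the set $K$ used below. Convex losses with a prescribed optimal risk were built by conjugation by Nock and Nielsen [9] and, for any number of classes, by Duchi, Khosravi and Ruan [5], Section 3.1. The loss in our converse is the binary margin form of that construction, and we claim no novelty for it. The construction does not by itself give the characterization in terms of $\Psi$, which is where the work in [8] lies.

### 1.1. Contributions

Let $Z$ take values in a discrete set $\mathcal Z$, with conditional law $Q(z|x)$. Put
$$\mu(z)=\mathbb P(Y=1,Z=z),\qquad \pi(z)=\mathbb P(Y=-1,Z=z).$$
As in [8], both measures are assumed strictly positive. Their total masses are the priors $p$ and $q$. For a convex function $f$ and a loss $\phi$, define
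$$I_f(\mu,\pi)=\sum_z\pi(z)f\Big(\frac{\mu(z)}{\pi(z)}\Big),\qquad R_\phi(\gamma,Q)=\mathbb E\phi(Y\gamma(Z)),\qquad R_\phi(Q)=\inf_\gamma R_\phi(\gamma,Q).$$

Theorems 1–3 below carry the same numbers as in [8]. Our proof of the main result, Theorem 1, passes in both directions through the statement
$$\Psi(x)\le y\quad\Longleftrightarrow\quad\Psi(y)\le x\qquad\text{for all }x,y\in\mathbb R.\tag{R}$$
The loss is never inverted or differentiated. The forward direction uses no duality theorem, and the converse uses $f^{**}=f$ once.

Theorem 2, on consistency, is reduced to one pointwise inequality. Label symmetry shows that a hypothesis of [8] involving the priors always holds.

Theorem 3 determines when two divergences rank all quantizers alike. The proof in [8] applies subdifferential calculus to threshold quantizers and then solves a differential equation. The multiclass extension in [5] goes through a separate characterization of order-equivalent convex functions. We use a first-order expansion for a quantizer with one rare output.

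The results are stated in Sections 2–4 and proved in Section 5. No result of [8] is used.

## 2. From losses to divergences and back

A loss is a function $\phi:\mathbb R\to\mathbb R\cup\{+\infty\}$, and "decreasing" is meant in the weak sense. Call $\alpha$ *admissible* if $\phi(\alpha)$ and $\phi(-\alpha)$ are both finite. We assume that some $\alpha$ is admissible, since otherwise every risk is infinite. For $s,t\ge0$ write
$$\Phi_{s,t}(\alpha)=s\phi(\alpha)+t\phi(-\alpha),\qquad H(s,t)=\inf_{\alpha\text{ admissible}}\Phi_{s,t}(\alpha).$$
Replacing $\alpha$ by $-\alpha$, and using midpoint convexity, gives
$$H(s,t)=H(t,s),\qquad\text{and}\qquad H(1,1)=2\phi(0)\ \text{ if $\phi$ is convex}.\tag{1}$$

The following conditions on a loss are considered in [8].

**A1.** $\phi$ is *classification-calibrated*: for all distinct $s,t\ge0$,
$$\inf_{\alpha(s-t)<0}\Phi_{s,t}(\alpha)>\inf_{\alpha(s-t)\ge0}\Phi_{s,t}(\alpha).\tag{2}$$

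**A2.** $\phi$ is continuous.

**A3.** If $\phi$ has a least minimizer $\alpha^*$, then $\phi(\alpha^*-\varepsilon)\ge\phi(\alpha^*+\varepsilon)$ for all $\varepsilon>0$.

Every decreasing loss satisfies A3.

We say that $\phi$ *induces* $f$ if
$$f(u)=-H(u,1)=-\inf_{\alpha\text{ admissible}}\{u\phi(\alpha)+\phi(-\alpha)\}\qquad(u\ge0)\tag{3}$$
and $f(u)=+\infty$ for $u<0$. (For a nonconstant, continuous, decreasing convex loss, formula (3) itself gives $+\infty$ at negative $u$. Indeed $\phi(\alpha)\to+\infty$ at the left end of the domain of $\phi$, while $\phi(-\alpha)\le\phi(0)$ there.)

Given $f:\mathbb R\to\mathbb R\cup\{+\infty\}$, with conjugate $f^*(v)=\sup_u\{uv-f(u)\}$, put
$$\Psi(\beta)=f^*(-\beta),\qquad \beta_1=\inf\{\beta:\Psi(\beta)<+\infty\},\qquad \beta_2=\inf\{\beta:\Psi(\beta)\le\inf\Psi\},$$
where $\inf\varnothing=+\infty$.

**THEOREM 1** [8]. (a) *Every loss $\phi$ induces a lower semicontinuous convex function $f$, and*
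$$R_\phi(Q)=-I_f(\mu,\pi).\tag{4}$$
*If $\phi$ is decreasing and convex and satisfies* A1–A3, *then:*

(i) *$\Psi$ is decreasing and convex;*

(ii) *$\Psi(\Psi(\beta))=\beta$ whenever $\beta_1<\beta<\beta_2$;*

(iii) *$\Psi$ has a fixed point $u^*\in(\beta_1,\beta_2)$.*

(b) *Every lower semicontinuous convex $f$ with properties* (i)–(iii) *is induced by a decreasing convex loss. One such loss is the finite, $1$-Lipschitz function*
$$\phi_f(\alpha)=\sup_{u\ge0}\frac{-f(u)-\alpha}{1+u}.\tag{5}$$

**REMARKS.** (a) The loss $\phi_f$ satisfies A2 and A3. Condition A1 cannot be added to the conclusion of part (b), as Section 2.1.2 shows. The words "surrogate loss" in the converse of [8] must therefore be read without A1. Part (a) of the next proposition gives the exact condition under which A1 also holds.

(b) The discussion after Theorem 1 in [8] parametrizes the losses that induce a given $f$. Parts (b) and (c) below recover that description. The proposition is not needed for any of the three theorems.

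**PROPOSITION 1.** *Let $f$ be lower semicontinuous and convex, with properties* (i)–(iii).

(a) *A continuous, decreasing convex loss that induces $f$, such as $\phi_f$, satisfies* A1 *if and only if*
$$f(u)>\tfrac12(1+u)f(1)\qquad\text{for all }u>1.\tag{6}$$

(b) *If a decreasing convex loss $\phi$ satisfies* A1–A3 *and induces $f$, then*
$$\phi(-\alpha)=g(u^*+\alpha),\qquad \phi(\alpha)=\Psi(g(u^*+\alpha))\qquad(\alpha\ge0)\tag{7}$$
*for a continuous, increasing convex $g:[u^*,\infty)\to[u^*,+\infty]$ with $g(u^*)=u^*$ and positive right derivative at $u^*$. The second identity is asserted where $g$ is finite.*

(c) *For any such $g$, a loss satisfying* (7) *induces $f$.*

### 2.1. Examples

The epigraph of $\Psi$ is
$$K=\{(x,y)\in\mathbb R^2:\ ux+y\ge-f(u)\text{ for all }u\}.\tag{8}$$
Statement (R) says that $K$ is symmetric about the diagonal. The value $\phi_f(\alpha)$ is the least $x$ with $(x,x+\alpha)\in K$.

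*2.1.1. Three familiar losses.* In each row below, the first and last entries induce the same divergence.

| Loss | Divergence | $K$ | $\phi_f(\alpha)$ |
|---|---|---|---|
| hinge | variational | $x,y\ge0,\ x+y\ge2$ | $\max\{-\alpha,\,1-\alpha/2,\,0\}$ |
| exponential | Hellinger | $x>0,\ xy\ge1$ | $(\sqrt{\alpha^2+4}-\alpha)/2$ |
| logistic | capacitory discrimination | $e^{-x}+e^{-y}\le1$ | $\log(1+e^{-\alpha})$ |

The losses in the last column have a linear odd part. Such losses are studied in [10, 15].

*2.1.2. A corner on the diagonal.* Let $f(u)=-\min\{3u,u+1,3\}$ for $u\ge0$, and $f(u)=+\infty$ otherwise. Then $\Psi=+\infty$ on $(-\infty,0)$, and
$$\Psi(\beta)=\max\{3-2\beta,\ (3-\beta)/2,\ 0\}\qquad(\beta\ge0).$$
Properties (i)–(iii) hold with $\beta_1=0$, $u^*=1$ and $\beta_2=3$. However, $f(2)=-3=\frac32f(1)$, so (6) fails. No continuous, decreasing convex loss that induces this $f$ is calibrated.

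## 3. Consistency of joint estimation

Let $R_{\rm Bayes}(\gamma,Q)$ be the error probability of the rule that predicts $+1$ exactly when $\gamma(Z)>0$. Its infimum over $\gamma$ is $R_{\rm Bayes}(Q)=\sum_z\min\{\mu(z),\pi(z)\}$. Fix a class $\mathcal Q$ of quantizers. Let $R^*_{\rm Bayes}$ and $R^*_\phi$ be the infima of the two risks over all $\gamma$ and all $Q\in\mathcal Q$.

Given independent copies $(X_i,Y_i)$ of $(X,Y)$, let $(\gamma_n^*,Q_n^*)$ minimize
$$\hat R_\phi(\gamma,Q)=\frac1n\sum_{i=1}^n\sum_z\phi(Y_i\gamma(z))Q(z|X_i)$$
over a class $\mathcal C_n\times\mathcal D_n$ with $\mathcal D_n\subseteq\mathcal Q$. As in [8], the existence of a minimizer and the measurability of the quantities below are part of the setting. Define
$$\Delta_n=\sup_{\mathcal C_n\times\mathcal D_n}|\hat R_\phi-R_\phi|,\qquad \mathcal E_{0,n}=\inf_{\mathcal C_n\times\mathcal D_n}R_\phi-R_\phi^*,\qquad \mathcal E_{1,n}=\mathbb E\Delta_n.$$
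Assume that $M_n=\sup\{|\phi(\pm\gamma(z))|:\gamma\in\mathcal C_n,\ z\in\mathcal Z\}$ is finite for each $n$.

**THEOREM 2** [8]. *Let $\phi$ be a continuous, convex, calibrated loss that induces*
$$f(u)=-c\min\{u,1\}+au+b\qquad(u\ge0),\quad\text{with }c>0.\tag{9}$$

(a) *For $0<\delta<1$, with probability at least $1-\delta$,*
$$R_{\rm Bayes}(\gamma_n^*,Q_n^*)-R^*_{\rm Bayes}\le\frac2c\left\{2\mathcal E_{1,n}+\mathcal E_{0,n}+2M_n\sqrt{\frac{2\ln(1/\delta)}n}\right\}.$$

(b) *If $\mathcal E_{0,n}\to0$ and $\mathcal E_{1,n}\to0$, then $R_{\rm Bayes}(\gamma_n^*,Q_n^*)\to R^*_{\rm Bayes}$ in mean, and hence in probability.*

**REMARK.** The statement in [8] also assumes $(a-b)(p-q)\ge0$. This is automatic, because (1) forces $a=b$. Our proof of part (b) needs no bound on the growth of $M_n$.

## 4. Losses that rank quantizers alike

Write $I_f(Q)$ for the divergence between the measures that $Q$ produces. Two convex functions $f_1,f_2$ are *universally equivalent* if, for every law of $(X,Y)$ and all quantizers $Q_1,Q_2$,
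$$I_{f_1}(Q_1)\le I_{f_1}(Q_2)\quad\Longleftrightarrow\quad I_{f_2}(Q_1)\le I_{f_2}(Q_2).$$
By (4), two losses order quantizers identically exactly when they induce universally equivalent functions.

**THEOREM 3.** *Let $f_1,f_2:[0,\infty)\to\mathbb R$ be continuous, convex and not affine. They are universally equivalent if and only if*
$$f_1(u)=cf_2(u)+au+b\qquad\text{for some }c>0\text{ and }a,b\in\mathbb R.\tag{10}$$
*Moreover, suppose that* (10) *fails, and let $r>0$ be any point at which both functions are differentiable. Then there are a law with $p/q=r$ and two deterministic binary quantizers that $I_{f_1}$ and $I_{f_2}$ rank in strictly opposite orders.*

The first assertion is Theorem 3 of [8]. The second shows that one prior, chosen outside a countable set, already detects inequivalence. It also gives a converse to Theorem 2.

**COROLLARY 1.** *Suppose that $\phi$ induces a function that is finite and not affine on $[0,\infty)$, and is not of the form* (9). *Then there are a law of $(X,Y)$ and a class $\mathcal Q$ of two binary quantizers for which the procedure of Section 3 is inconsistent whenever $\mathcal E_{0,n},\mathcal E_{1,n}\to0$.*

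## 5. Proofs

We use three textbook facts about a lower semicontinuous convex function $h:\mathbb R\to\mathbb R\cup\{+\infty\}$ that is finite somewhere [12]:

- $h^{**}=h$.
- $h$ is continuous relative to the interval on which it is finite.
- $h$ is differentiable at all but countably many interior points of that interval.

Note also that $\Psi$, as a supremum of affine functions, is lower semicontinuous. So when $\Psi$ is decreasing, its minimizers are exactly the real numbers $\beta\ge\beta_2$.

### 5.1. Proof of Theorem 1

*Part* (a). On $[0,\infty)$, the function (3) is a supremum of affine functions, so $f$ is convex and lower semicontinuous. Minimizing $R_\phi(\gamma,Q)=\sum_z\Phi_{\mu(z),\pi(z)}(\gamma(z))$ term by term gives
$$R_\phi(Q)=\sum_zH(\mu(z),\pi(z))=-I_f(\mu,\pi).$$
(If $\mathcal Z$ is infinite, hold $\gamma$ at one admissible value outside a finite set, and let that set increase to $\mathcal Z$.)

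Now assume the further hypotheses, and put $u^*=\phi(0)$. By (1), $f(1)=-2u^*$ is finite. The function $\Psi(\beta)=\sup_{u\ge0}\{-u\beta-f(u)\}$ is a supremum of decreasing affine functions, which proves (i).

In (8), the constraint at $u=0$ follows from those at $u>0$, because convexity gives $\limsup_{u\downarrow0}f(u)\le f(0)$. Writing $u=s/t$, we obtain
$$K=\{(x,y):\ sx+ty\ge H(s,t)\text{ for all }s,t>0\}.$$
Since $H$ is symmetric, (R) holds. Also, $K$ contains $(\phi(\alpha),\phi(-\alpha))$ for every admissible $\alpha$.

Let $\beta_1<\beta<\beta_2$, so that $\Psi(\beta)$ is finite and is not the minimum of $\Psi$. A decreasing convex function can be constant on an interval of its domain only at its minimum value. Hence, by (R),
$$\Psi(\Psi(\beta))\le x\iff\Psi(x)\le\Psi(\beta)\iff\beta\le x.$$
This proves (ii).

Since $(u^*,u^*)\in K$, we have $u^*\ge\Psi(u^*)\ge-u^*-f(1)=u^*$. It remains to locate this fixed point. By A1 and A2, some $\alpha$ satisfies
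$$\Phi_{2,1}(\alpha)<\inf_{\alpha'<0}\Phi_{2,1}(\alpha')\le3u^*.$$
This $\alpha$ is admissible, and subtracting $\Phi_{1,1}(\alpha)\ge2u^*$ gives $\phi(\alpha)<u^*$. Thus $K$ contains a point $(x,y)$ with $x<u^*$. From $\Psi(x)\le y$ we get $\beta_1<u^*$. From $\Psi(y)\le x<\Psi(u^*)$ we get $u^*<\beta_2$. This proves (iii).

*Part* (b). Since $\Psi$ is decreasing and $\Psi(u^*)$ is finite, $f$ is finite somewhere and equals $+\infty$ on $(-\infty,0)$.

We first prove (R). Suppose that $\Psi(x)\le y$, and put $x_0=\min\{x,\beta_2\}$. Then $\Psi(x_0)=\Psi(x)$, and $x_0$ is a limit of points $x_k\in(\beta_1,\beta_2)$. By continuity, $\Psi(x_k)\to\Psi(x_0)$. Monotonicity, lower semicontinuity and (ii) now give
$$\Psi(y)\le\Psi(\Psi(x_0))\le\liminf_k\Psi(\Psi(x_k))=x_0\le x.$$

Let $\phi=\phi_f$. Comparing (5) with (8), we see that
$$\phi(\alpha)\le x\iff(x,x+\alpha)\in K.\tag{11}$$
In particular $\phi(0)\le u^*$. As a supremum of affine functions with slopes in $[-1,0]$, the function $\phi$ is therefore finite, convex, decreasing and $1$-Lipschitz.

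By (R), condition (11) is equivalent to $(x+\alpha,x)\in K$, that is, to $\phi(-\alpha)\le x+\alpha$. Hence $\phi(-\alpha)=\phi(\alpha)+\alpha$. For $u\ge0$, it follows from (11) that
$$\inf_\alpha\{u\phi(\alpha)+\phi(-\alpha)\}=\inf_\alpha\{(1+u)\phi(\alpha)+\alpha\}=\inf_{(x,y)\in K}\{ux+y\}=-f^{**}(u)=-f(u).$$
So $\phi$ induces $f$. $\square$

*5.1.1. Proof of Proposition 1.* (a) By symmetry it is enough to consider $s>t\ge0$ in (2). For $\alpha<0$,
$$\Phi_{s,t}(\alpha)=t\,\Phi_{1,1}(\alpha)+(s-t)\phi(\alpha)\ge(s+t)\phi(0),$$
with equality in the limit $\alpha\uparrow0$. So the left side of (2) equals $(s+t)\phi(0)=-(s+t)f(1)/2$.

For $t>0$, condition (2) is therefore (6) at $u=s/t$. For $t=0$, it says that $\inf\phi<\phi(0)$. This follows from the case $(s,t)=(2,1)$, as in the proof of (iii).

(b) A decreasing function has at most one fixed point. The proof of (iii) thus gives $\phi(0)=u^*>\inf\phi$. By convexity, $g(u^*+\alpha):=\phi(-\alpha)$ has the stated properties.

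Let $\alpha\ge0$ with $\phi(-\alpha)$ finite. By A2, both $\pm\alpha$ are interior to the domain of $\phi$. Choose subgradients $d$ at $-\alpha$ and $e$ at $\alpha$. Then $e\le0$, and $d<0$ because $-\alpha$ is not a minimizer. Put $u=e/d\ge0$. The function $\Phi_{u,1}$ has the subgradient $ud-e=0$ at $-\alpha$, so $-f(u)=u\phi(-\alpha)+\phi(\alpha)$. Therefore
$$\Psi(\phi(-\alpha))\ge-u\phi(-\alpha)-f(u)=\phi(\alpha).$$
The reverse inequality holds because $(\phi(-\alpha),\phi(\alpha))\in K$.

(c) The finite values of $g$ fill $[u^*,\infty)$. So the pairs $(\phi(\alpha),\phi(-\alpha))$ with $\alpha$ admissible are the points $(x,\Psi(x))$ with $x\ge u^*$, together with their mirror images. By (R), they all lie in $K$.

If $(x,y)\in K$ and $y\le x$, then $x\ge u^*$, since otherwise $y\ge\Psi(x)\ge u^*>x$. By symmetry, every point of $K$ therefore dominates one of these pairs coordinatewise. Hence $H(u,1)=\inf_K\{ux+y\}=-f(u)$ for $u\ge0$. $\square$

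### 5.2. Proof of Theorem 2

For $s,t>0$, equation (9) gives $H(s,t)=c\min\{s,t\}-as-bt$. By (1), $a=b$ and $\phi(0)=c/2-a$. In particular,
$$R_\phi(Q)=cR_{\rm Bayes}(Q)-a.\tag{12}$$

As in [2], we compare excess risks at each output separately. Let $e_{s,t}(\alpha)$ equal $s$ for $\alpha\le0$ and $t$ for $\alpha>0$. We claim that
$$\Phi_{s,t}(\alpha)-H(s,t)\ge\frac c2\big(e_{s,t}(\alpha)-\min\{s,t\}\big).\tag{13}$$
This is clear if the right side vanishes. Otherwise $s\ne t$ and $\alpha(s-t)\le0$, and the right side is $c|s-t|/2$.

In that case $\Phi_{s,t}(\alpha)\ge\Phi_{s,t}(0)$. Indeed, if $\alpha\neq0$, then (2) supplies $\alpha'$ with $\alpha\alpha'\le0$ and $\Phi_{s,t}(\alpha')<\Phi_{s,t}(\alpha)$, and $\Phi_{s,t}$ is convex. Since $\Phi_{s,t}(0)-H(s,t)=c|s-t|/2$, the claim follows.

Sum (13) over $z$, with $(s,t,\alpha)=(\mu(z),\pi(z),\gamma(z))$, and use (12). This gives
$$\begin{aligned}R_\phi(\gamma,Q)-R_\phi^*&\ge\frac c2\big(R_{\rm Bayes}(\gamma,Q)-R_{\rm Bayes}(Q)\big)+c\big(R_{\rm Bayes}(Q)-R^*_{\rm Bayes}\big)\\&\ge\frac c2\big(R_{\rm Bayes}(\gamma,Q)-R^*_{\rm Bayes}\big).\end{aligned}$$
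Because $(\gamma_n^*,Q_n^*)$ minimizes $\hat R_\phi$, we also have
$$R_\phi(\gamma_n^*,Q_n^*)-R_\phi^*\le2\Delta_n+\mathcal E_{0,n}.\tag{14}$$
Combining the two bounds and taking expectations proves (b).

For (a) we use McDiarmid's inequality [7]. If a function of $n$ independent variables changes by at most $d$ when one variable is changed, then it exceeds its mean by more than $\varepsilon$ with probability at most $\exp(-2\varepsilon^2/(nd^2))$. This applies to $\Delta_n$ with $d=2M_n/n$. Hence $\Delta_n\le\mathcal E_{1,n}+M_n\sqrt{2\ln(1/\delta)/n}$ with probability at least $1-\delta$, and (a) follows. $\square$

### 5.3. Proofs of Theorem 3 and Corollary 1

If (10) holds, then $I_{f_1}(Q)=cI_{f_2}(Q)+ap+bq$, so the two orderings agree.

Suppose that (10) fails. Fix a common point of differentiability $r>0$, and set $q=1/(1+r)$ and $p=rq$. Subtract the tangents at $r$:
$$D_i(u)=f_i(u)-f_i(r)-f_i'(r)(u-r),\qquad i=1,2.$$
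Each $D_i$ is nonnegative and not identically zero on $(0,\infty)$. Since (10) fails, the two are not proportional there. So there are $u,v>0$ with $D_1(u)D_2(v)<D_2(u)D_1(v)$. Then $D_1(v)>0$, and any $\lambda$ slightly larger than $D_1(u)/D_1(v)$ satisfies
$$D_1(u)<\lambda D_1(v),\qquad D_2(u)>\lambda D_2(v).\tag{15}$$

We now use an output of small probability, a device familiar from information theory (see, e.g., [13]). For $w>0$ and small $\varepsilon>0$, let $Q_{w,\varepsilon}$ denote a binary quantizer with
$$\mu=q\,(\varepsilon w,\ r-\varepsilon w),\qquad\pi=q\,(\varepsilon,\ 1-\varepsilon).$$
Any two such quantizers can be realized deterministically on one source. Take $X=(Z_1,Z_2)$, where the coordinates are conditionally independent given $Y$ and have the required conditional laws, and use the two coordinate maps.

The ratio $\mu/\pi$ is $w$ at the first output and $r+O(\varepsilon)$ at the second. Since $D_i(r)=D_i'(r)=0$,
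$$I_{f_i}(Q_{w,\varepsilon})=qf_i(r)+q\varepsilon D_i(w)+o(\varepsilon).$$
Consequently,
$$I_{f_i}(Q_{u,\varepsilon})-I_{f_i}(Q_{v,\lambda\varepsilon})=q\varepsilon\big(D_i(u)-\lambda D_i(v)\big)+o(\varepsilon).$$
By (15), for small $\varepsilon$ this is negative when $i=1$ and positive when $i=2$. This proves Theorem 3. The conclusion persists if a larger alphabet $\mathcal Z$ is prescribed, since splitting the second output at random among the remaining letters changes neither divergence. $\square$

For Corollary 1, apply Theorem 3 to the function induced by $\phi$ and to $-\min\{u,1\}$. We obtain a law and two quantizers with
$$R_\phi(Q_1)<R_\phi(Q_2),\qquad R_{\rm Bayes}(Q_1)>R_{\rm Bayes}(Q_2).$$
Take $\mathcal Q=\{Q_1,Q_2\}$. Inequality (14) does not depend on the form of $f$, and it shows that $\mathbb P(Q_n^*=Q_1)\to1$. On that event, the excess error probability is at least $R_{\rm Bayes}(Q_1)-R_{\rm Bayes}(Q_2)>0$. $\square$
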